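\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{{\mathscr P}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hrtg}{\operatorname{hrtg}}
\newcommand{\dual}{\operatorname{dual}}
\newcommand{\pstcf}{\operatorname{ps-tcf}}
\newcommand{\pspcf}{\operatorname{ps-pcf}_{\aleph_1\text{\rm -comp}}}

\begin{document}

\title{Canonical filters from monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelah's Canonical Filter Theorem for pseudo true
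cofinality, in $\mathrm{ZF}+\AC_{\cP(Y)}$. Having pseudo true cofinality
$\lambda$ modulo $D$ turns out to be a condition on each $D$-positive set
separately, so it passes to intersections of filters. This also describes the
canonical filter explicitly.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent \S0\quad Introduction
\medskip

\noindent \S1\quad On pseudo scales and gauges
\begin{enumerate}
\item[] [A filter has a pseudo scale of regular length $\lambda$ iff the
subproduct over each positive set has a monotone unbounded map into $\lambda$,
see \ref{crit}. The Canonical Filter Theorem \ref{main} follows at once.]
\end{enumerate}
\medskip

\noindent \S2\quad Describing the canonical filter
\begin{enumerate}
\item[] [The sets with no such map form an ideal, whose dual generates the
canonical filter. This is not needed for \ref{main}.]
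\end{enumerate}

\section{Introduction}

Pseudo true cofinality, introduced by Shelah in \cite[\S5]{Sh:938}, adapts true
cofinality to set theory with little choice: the terms of a scale become
non-empty sets of functions. The starting point of the theory in \cite{Sh:955}
is the Canonical Filter Theorem \cite[1.2]{Sh:955}. It assumes $\AC_{\cP(Y)}$
and $\cf(\alpha_t)\ge\hrtg(\cP(Y))$ for $t\in Y$. It says that if some
$\aleph_1$-complete filter on $Y$ gives $\prod_{t\in Y}\alpha_t$ pseudo true
cofinality $\partial$, then there is a least such filter. An earlier version,
using DC, is \cite[5.19]{Sh:938}. We know of no proofs other than these.

The proof in \cite{Sh:955} merges given scales. After a separate claim bounding
$\partial$ from below, it selects filters, each with a scale normalized by
\cite[5.17]{Sh:938}, and forms at every level the set of suprema of selections
from these scales. The resulting sets need not increase. They are therefore
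ranked, cut down to their members of least rank, and thinned to a subsequence.

In \S1 we merge no scales. For each positive set $X$ we keep only a
\emph{gauge}: an unbounded map into $\partial$ which is monotone for the
pointwise order on $X$. No filter occurs in this notion. We cut $\partial$ into
consecutive intervals, and the $i$-th level consists of the functions that all
the gauges send into the $i$-th interval. These levels increase automatically,
so the families of suprema, the estimates on their ranks and the minimization
all disappear. The proof quotes no earlier result and uses neither DC nor
completeness of the filters. It also identifies the canonical filter, see \S2.
The other results of \cite{Sh:955} are not treated here.

Several ingredients are not new. Making one choice per subset of $Y$, taking
pointwise suprema, and ending with a recursion on ordinals all come from
Shelah's proof. Our way of reading a gauge off a scale is a variant of his
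functions $\beta_A$, and $(*)_3$ below takes the place of his Claim 1.1(1).
Monotone cofinal maps into regular cardinals are standard in the study of the
Tukey spectrum; for its relation to pcf in ZFC see Gartside and Mamatelashvili
\cite{GM} and Gilton \cite{Gi}. Closest in method is Golshani
\cite[1.1, 1.2, 2.1]{Go}, who works in ZFC with a countable set of regular
cardinals above the continuum. He uses such maps, takes suprema over all
subproducts, and argues on the set where an inequality fails, as we do in
$(*)_1$. What we add is the criterion \ref{crit} and its proof by pulling back
intervals.

\section{On pseudo scales and gauges}

We work in ZF. Fix a non-empty set $Y$ and a sequence
$\bar\alpha=\langle\alpha_t:t\in Y\rangle$ of limit ordinals, and let
$\Pi\bar\alpha=\prod_{t\in Y}\alpha_t$. The letters $f,g,h$ denote members of
$\Pi\bar\alpha$. Regular cardinals are infinite, and filters are proper filters
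on $Y$. For a filter $D$ let $D^+=\{X\subseteq Y:Y\setminus X\notin D\}$, and
let $f<_Dg$ mean $\{t:f(t)<g(t)\}\in D$; this is a strict partial order. For
$X\in D^+$ let $D+X$ be the filter generated by $D\cup\{X\}$.

$\AC_Z$ says that every $Z$-indexed family of non-empty sets has a choice
function; it implies $\AC_{Z'}$ for $Z'\subseteq Z$. As in \cite{Sh:955},
$\hrtg(Z)$ is the least non-zero ordinal onto which $Z$ cannot be mapped.

\begin{definition}\label{scale}
1) A \emph{pseudo scale} for a filter $D$ is a sequence
$\langle\cF_\beta:\beta<\delta\rangle$ of non-empty subsets of $\Pi\bar\alpha$,
with $\delta$ a limit ordinal, such that:
\begin{enumerate}
\item[$(a)$] if $\beta<\gamma<\delta$, $f\in\cF_\beta$ and $g\in\cF_\gamma$,
then $f<_Dg$;
\item[$(b)$] for every $f$ there is $g\in\bigcup_{\beta<\delta}\cF_\beta$ with
$f<_Dg$.
\end{enumerate}

\noindent
2) $\pstcf(\Pi\bar\alpha,<_D)$ is the least length of a pseudo scale for $D$,
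if there is one.

\noindent
3) $\pspcf(\bar\alpha)$ is the set of these values for $\aleph_1$-complete $D$.
\end{definition}

A pseudo scale for $D$ is also one for every larger filter. It remains a pseudo
scale when restricted to a cofinal set of indices, so
$\pstcf(\Pi\bar\alpha,<_D)$ is a regular cardinal whenever it is defined.

\begin{definition}\label{gauge}
Let $\lambda$ be regular and $X\subseteq Y$. A \emph{$\lambda$-gauge on $X$} is
a function $r:\Pi\bar\alpha\to\lambda$, with range unbounded in $\lambda$, such
that
\[
(\forall t\in X)\ f(t)\le g(t)\quad\Longrightarrow\quad r(f)\le r(g).
\]
\end{definition}

\begin{claim}\label{crit}
\underline{The Gauge Criterion} $[\AC_{\cP(Y)}]$

Assume $\cf(\alpha_t)\ge\hrtg(\cP(Y))$ for all $t\in Y$. For a filter $D$ and a
regular $\lambda$ the following are equivalent:
\begin{enumerate}
\item[$(a)$] $D$ has a pseudo scale of length $\lambda$;
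\item[$(b)$] there is a $\lambda$-gauge on every $X\in D^+$.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{$(a)\Rightarrow(b)$}: Let $\langle\cF_\beta:\beta<\lambda\rangle$ be
a pseudo scale for $D$ and let $X\in D^+$. It is also a pseudo scale for $D+X$,
so we can define
\[
r(f)=\min\{\beta<\lambda: f<_{D+X}h\text{ for some }h\in\cF_\beta\}.
\]
If $f\le g$ on $X$, then $g<_{D+X}h$ implies $f<_{D+X}h$, so $r(f)\le r(g)$. If
$f\in\cF_\gamma$, then all members of earlier levels are $<_{D+X}f$, so
$r(f)\ge\gamma$. Thus $r$ is a $\lambda$-gauge on $X$.
\medskip

\noindent
\underline{$(b)\Rightarrow(a)$}: The pointwise supremum of any family
$\langle g_X:X\in D^+\rangle$ in $\Pi\bar\alpha$ belongs to $\Pi\bar\alpha$.
Indeed, $\{g_X(t):X\in D^+\}$ is an image of $\cP(Y)$, so its order type is
less than $\hrtg(\cP(Y))\le\cf(\alpha_t)$. All choices below are indexed by
$D^+$, so $\AC_{\cP(Y)}$ permits them.

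Choose a $\lambda$-gauge $r_X$ on each $X\in D^+$, and let
\[
S(f)=\{r_X(f):X\in D^+\}\subseteq\lambda .
\]
This set is non-empty, as $Y\in D^+$. We need three facts.
\begin{enumerate}
\item[$(*)_1$] If every member of $S(f)$ is less than $\min S(g)$, then
$f<_Dg$.
\end{enumerate}
[Why? Otherwise $X=\{t:g(t)\le f(t)\}$ is in $D^+$, and $r_X(g)\le r_X(f)$.]
\begin{enumerate}
\item[$(*)_2$] For every $\beta<\lambda$ there is $g$ with
$\min S(g)\ge\beta$.
\end{enumerate}
[Why? For $X\in D^+$ choose $g_X$ with $r_X(g_X)\ge\beta$, and let
$g=\sup_Xg_X$.]
\begin{enumerate}
\item[$(*)_3$] Every $S(f)$ is bounded in $\lambda$.
\end{enumerate}
[Why? For $X\in D^+$ choose $h_X$ with $r_Y(h_X)\ge r_X(f)$. Then
$r_Y(\sup_Xh_X)$ is a bound.]
\medskip

Define a strictly increasing continuous sequence
$\langle\beta_i:i<\lambda\rangle$ in $\lambda$ as follows. Let $\beta_0=0$, and
let $\beta_{i+1}$ be the least ordinal for which
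\[
\cF_i:=\{f\in\Pi\bar\alpha: S(f)\subseteq[\beta_i,\beta_{i+1})\}
\]
is non-empty. Such an ordinal exists below $\lambda$ by $(*)_2$ and $(*)_3$. At
limit stages we stay below $\lambda$ by regularity.

By $(*)_1$, the sequence $\langle\cF_i:i<\lambda\rangle$ satisfies
\ref{scale}(1)(a). Given $f$, by $(*)_3$ there is $i<\lambda$ with
$S(f)\subseteq\beta_i$, and then $f<_Dg$ for every $g\in\cF_i$, again by
$(*)_1$. So \ref{scale}(1)(b) holds too.
\end{proof}

\begin{theorem}\label{main}
\underline{The Canonical Filter Theorem} {\rm(Shelah)} $[\AC_{\cP(Y)}]$

Assume $\cf(\alpha_t)\ge\hrtg(\cP(Y))$ for all $t\in Y$.

\noindent
{\rm 1)} If $\bbD$ is a non-empty set of filters and
$\pstcf(\Pi\bar\alpha,<_E)=\partial$ for all $E\in\bbD$, then
$\pstcf(\Pi\bar\alpha,<_D)=\partial$ for $D=\bigcap\bbD$.

\noindent
{\rm 2)} Let $\partial\in\pspcf(\bar\alpha)$. Among the $\aleph_1$-complete
filters $D$ on $Y$ with $\pstcf(\Pi\bar\alpha,<_D)=\partial$ there is one,
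$D^{\bar\alpha}_\partial$, which is included in all the others.
\end{theorem}

\begin{remark}
Part (2) is \cite[1.2]{Sh:955}. Part (1) also covers the variants in
\cite[1.3(3),(4)]{Sh:955}, for instance the one for $\kappa$-complete filters.
\end{remark}

\begin{proof}[Proof of \ref{main}]
1) Every $X\in D^+$ belongs to $E^+$ for some $E\in\bbD$, and so has a
$\partial$-gauge by \ref{crit} applied to $E$. By \ref{crit} applied to $D$,
there is a pseudo scale for $D$ of length $\partial$. There is no shorter one,
since it would also be a pseudo scale for each $E\in\bbD$.

\noindent
2) Apply (1) to the set of all these filters. An intersection of
$\aleph_1$-complete filters is $\aleph_1$-complete.
\end{proof}

\section{Describing the canonical filter}

\begin{definition}
For regular $\lambda$ let $I_\lambda$ be the set of $X\subseteq Y$ on which
there is no $\lambda$-gauge, and let
$\dual(I_\lambda)=\{Y\setminus X:X\in I_\lambda\}$.
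\end{definition}

The next observation corresponds to the standard fact that the Tukey spectrum
of a product of two directed sets is the union of their spectra, see
\cite[\S2]{Gi}. We check that it needs no choice.

\begin{observation}\label{ideal}
$I_\lambda$ is an ideal on $Y$, possibly equal to $\cP(Y)$.
\end{observation}

\begin{proof}
A gauge on $\emptyset$ would be constant, so $\emptyset\in I_\lambda$. A gauge
on a set is a gauge on each of its supersets, so $I_\lambda$ is closed under
subsets.

Suppose that $X,X'\in I_\lambda$ and that $r$ is a $\lambda$-gauge on
$X\cup X'$. Let $f*g$ agree with $f$ on $X$ and with $g$ elsewhere. For fixed
$f$, the map $g\mapsto r(f*g)$ satisfies the implication in \ref{gauge} for
$X'$, so its supremum $s(f)$ is less than $\lambda$. The map $s$ satisfies that
implication for $X$, so it is bounded in $\lambda$. But $r(f)=r(f*f)\le s(f)$
for all $f$, a contradiction.
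\end{proof}

\begin{conclusion}\label{explicit}
$[\AC_{\cP(Y)}]$ Assume $\cf(\alpha_t)\ge\hrtg(\cP(Y))$ for all $t\in Y$, and
let $\lambda$ be regular.

\noindent
{\rm 1)} A filter $D$ satisfies $\pstcf(\Pi\bar\alpha,<_D)=\lambda$ iff
$D\supseteq\dual(I_\lambda)$.

\noindent
{\rm 2)} Such a filter exists iff there is a monotone unbounded map from
$\Pi\bar\alpha$, ordered pointwise, into $\lambda$. In that case
$\dual(I_\lambda)$ is the least one.

\noindent
{\rm 3)} If $\lambda\in\pspcf(\bar\alpha)$, then $D^{\bar\alpha}_\lambda$ is
the least $\aleph_1$-complete filter including $\dual(I_\lambda)$.
\end{conclusion}

\begin{remark}
In ZFC, for a set of regular cardinals, the equivalence in (2) follows from a
theorem in \cite[\S3]{Gi}, credited there mostly to Gartside and
Mamatelashvili. That proof uses pcf generators.
\end{remark}

\begin{proof}[Proof of \ref{explicit}]
1) The inclusion says that $D^+\cap I_\lambda=\emptyset$. By \ref{crit} this
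holds iff $D$ has a pseudo scale $\langle\cF_\beta:\beta<\lambda\rangle$. It
remains to see that $D$ then has no pseudo scale
$\langle\cG_i:i<\delta\rangle$ with $\delta<\lambda$. Given one, let $\beta(i)$
be least such that some member of $\cG_i$ is $<_D$ some member of
$\cF_{\beta(i)}$. Take $\gamma<\lambda$ above all the $\beta(i)$, and
$f\in\cF_\gamma$. Then every $\cG_i$ has a member $<_Df$. But $f$ is $<_D$ a
member of some $\cG_i$, hence $<_D$ all members of $\cG_{i+1}$, a
contradiction.

\noindent
2) By \ref{ideal}, $\dual(I_\lambda)$ is a proper filter if
$Y\notin I_\lambda$, and it contains $\emptyset$ otherwise. Now use (1).

\noindent
3) By (1).
\end{proof}

\end{document}
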